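\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{stmt}{}[section]
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}{\bf Corollary.}}{\end{stmt}}
\newenvironment{definition}{\begin{stmt}{\bf Definition.}}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}{\bf Remark.}\rm}{\end{stmt}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rat}{RatCurves}

\title[Big tangent bundles and $V_5$]{Big tangent bundles and Lie brackets:
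a short proof of the characterisation of $V_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring and Liu proved that the quintic del Pezzo threefold is the only Fano
manifold of Picard number one that has both a big tangent bundle and a rational
curve with trivial normal bundle. We give a short proof of their theorem, in
which the analysis of conics is replaced by the skew-symmetry of the Lie bracket.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Positivity of the tangent bundle is much rarer than positivity of its
determinant: by Mori's theorem \cite{Mor79}, only projective space has an ample
tangent bundle. A weaker and less well understood condition is that $T_X$ be
\emph{big}, which means that $\sO_{\PP(T_X)}(1)$ is a big line bundle. H\"oring,
Liu and Shao \cite{HLS22} determined the del Pezzo surfaces and threefolds with
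this property. One of them is the quintic del Pezzo threefold $V_5$, the smooth
intersection of $\Gr(2,5)\subset\PP^9$ with three hyperplanes. H\"oring and Liu
then characterised this threefold among Fano manifolds of all dimensions:

\begin{theorem}\label{thm:main} \cite[Thm.1.1]{HL23}
Let $X$ be a Fano manifold of dimension $n\geq 2$ and Picard number one whose
tangent bundle is big. There is a rational curve with trivial normal bundle on
$X$ if and only if $X\simeq V_5$.
\end{theorem}

The condition $n\geq2$, implicit in \cite{HL23}, only discards $\PP^1$ viewed as
a curve on itself. The rational curve is allowed to be singular.

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}. We
work with a single family of rational curves and use no result from \cite{HL23},
\cite{HLS22} or \cite{Hwa17}. Apart from textbook material, the only input is the
classical list of del Pezzo threefolds, which identifies $X$ in the last line.

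\subsection{Strategy of proof of Theorem \ref{thm:main}}

The deformations of the given curve have finitely many members through a general
point of $X$, so locally they are the trajectories of vector fields
$v_1,\dots,v_d$. Follow a trajectory $l$ of $v_i$ and project the other fields to
its trivial normal bundle. Bigness forces the total degree of the resulting
multisections to be at most one. Hence all of them are constant, with one possible
exception that spans at most a plane. Together with $v_i$, the exceptional
multisection spans a space $F_i\subset T_X$ of dimension at most three. This
starting point is due to H\"oring and Liu \cite[Lemma 4.6, Prop.5.8, Prop.5.11,
Cor.5.20]{HL23}, building on \cite{HLS22}; we reprove what we need in Subsection
\ref{sub:degree}. We also follow them in aiming at a subsheaf of $T_X$ of rank
three with the same determinant as $T_X$.

The difficulty is to see that $F_i$ does not depend on $i$. In \cite{HL23} this
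takes a detailed study of how the curves meet, followed by the construction of a
family of conics whose tangent variety is shown to be a union of cones, then a
union of planes, and finally one plane. We observe instead that differentiating
the normal part of $v_j$ along $l$ amounts to taking a Lie bracket. So if $v_j$
belongs to the exceptional multisection, then
\begin{equation}\label{eq:idea}
F_i=\langle v_i,\,v_j,\,[v_i,v_j]\rangle .
\end{equation}
\emph{The right-hand side is symmetric in $i$ and $j$}, and this gives $F_i=F_j$.

It remains to link any two indices by a chain of such pairs, which is done in
Section \ref{sec:webs}. The idea of separating integrable from non-integrable
pairs, and of playing the former against the simple connectedness of $X$, comes
from Hwang \cite[Sect.3, Prop.6.6--6.8]{Hwa17}; see also \cite{HM03}. Hwang works
with smooth curves, so we give a different argument that allows singular ones.

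At this point $X$ is a del Pezzo threefold. Here \cite{HL23} appeals to the
computations of \cite{HLS22}. We show directly that $b_3(X)=0$, by comparing $X$
with its surface of lines in the spirit of Clemens and Griffiths \cite{CG72}.

\section{Notation and basic facts}

The ground field is $\C$, and projective bundles parametrise quotients. A rational
curve on $X$ has \emph{trivial normal bundle} if its normalisation
$f\colon\PP^1\to X$ is an immersion and $f^*T_X/T_{\PP^1}$ is trivial. Our
reference for families of rational curves is \cite[II.2, II.3]{Kol96}. We use two
standard facts on Fano manifolds.

\begin{enumerate}
\item[(F1)] A Fano manifold is simply connected and has no non-zero holomorphic
$p$-form for $p>0$ \cite[Ch.4, Ch.5]{Deb01}. If its Picard number is one, its
Picard group is thus generated by an ample divisor $A$.
\item[(F2)] (Fujita, Iskovskikh) Let $X$ be a Fano threefold with
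$\pic(X)=\mathbb{Z}A$ and $-K_X=2A$. Then $A^3=1,2,3,4$ or $5$, and $h^{1,2}(X)$
equals $21,10,5,2$ or $0$ respectively. In the last case $X\simeq V_5$
\cite[Thm.3.3.1, \S12.2]{IP99}.
\end{enumerate}

We also need the classical finiteness of the Wronski map (cf. \cite{EH83,Gol91}).

\begin{lemma}\label{lem:wronski}
Let $C$ be a smooth projective curve, $\Sigma\subset C$ a finite set and $d$ an
integer. Up to automorphisms of $\PP^1$, there are only finitely many non-constant
morphisms $f\colon C\to\PP^1$ of degree at most $d$ that are unramified on
$C\setminus\Sigma$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for the ramification divisor $R$, hence also
for $M=f^*\sO(1)$, since $M^{\otimes2}\simeq\sO_C(R-K_C)$. Fix $R$ and $M$. Up to
automorphisms of $\PP^1$, the map $f$ is determined by a point of
$\Gr(2,H^0(C,M))$. The linear map
\[
\textstyle\bigwedge^2H^0(C,M)\to H^0(C,K_C\otimes M^{\otimes2}),\qquad
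a\wedge b\mapsto a\,db-b\,da
\]
kills no non-zero decomposable vector. So it defines a morphism from the
Grassmannian to $|K_C\otimes M^{\otimes2}|$, which is finite because it pulls back
$\sO(1)$ to the Pl\"ucker bundle. The point given by $f$ lies in the fibre over
$R$.
\end{proof}

\section{Webs of rational curves}\label{sec:webs}

From now on $X$ is a Fano manifold of dimension $n\geq2$ and Picard number one
containing a rational curve with trivial normal bundle, and $A$ is the ample
generator of $\pic(X)$. Bigness plays no role in this section.

\subsection{Setup}

The given curve is free, so its deformations provide a smooth irreducible open
subset $\sK\subset\Rat^n(X)$ of dimension $n-1$ and a universal family
\[
q\colon\sU\to\sK,\qquad e\colon\sU\to X,
\]
where $q$ is a $\PP^1$-bundle and $e$ is \'etale
\cite[II.2.12, II.2.15, II.3.5.4]{Kol96}. We may \emph{shrink} $\sK$, that is,
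replace it by a dense Zariski open subset. In particular we can assume that $e$
maps the fibres of $q$ birationally onto pairwise distinct curves. Let $d$ be the
degree of $e$; every fibre of $e$ has at most $d$ points.

The letter $l$ always denotes a fibre of $q$, so $l\simeq\PP^1$ even if $e(l)$ is
singular. For a line bundle $L$ on $X$ we write $L\cdot l=\deg e^*L|_l$. With
$W_l=T_{\sK,q(l)}$ we have an exact sequence
\begin{equation}\label{eq:normal}
0\to T_l\to e^*T_X|_l\xrightarrow{\ dq\ } W_l\otimes\sO_l\to0 ,
\end{equation}
so $-K_X\cdot l=2$. For $u\in l$ let $\tau(u)\subset T_{X,e(u)}$ be the line
$T_{l,u}$. Since $e$ is \'etale, a general $l$ avoids the preimage of any given
closed subset of codimension at least two in $X$.

Consider the space of pairs
\[
Z=\{(u,u')\in\sU\times\sU \mid e(u)=e(u'),\ u\neq u'\},
\]
with its projections $p_1,p_2\colon Z\to\sU$ and the involution
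$\iota(u,u')=(u',u)$. Put $q_i=q\circ p_i$. As $e$ is \'etale, $Z$ is open and
closed in $\sU\times_X\sU$. Therefore the $p_i$ are \'etale, the $q_i$ are smooth,
and
\[
(q_1,q_2)\colon Z\to\sK\times\sK \quad\text{is proper.}
\]
If $z=(u,u')$ lies over $x\in X$, we identify $T_{Z,z}$ with $T_{X,x}$. The line
subbundles $T_i=\ker dq_i$ of $T_Z$ then have fibres $T_{1,z}=\tau(u)$ and
$T_{2,z}=\tau(u')$. Choose local generators $v_i$ of $T_i$ and set
\[
G_z=\langle v_1,v_2,[v_1,v_2]\rangle_z\subset T_{X,x},\qquad
B=\{z\in Z\mid T_{1,z}=T_{2,z}\ \text{ or }\ \dim G_z=3\}.
\]
The space $G_z$ is independent of the generators. Since $\iota$ exchanges $T_1$
and $T_2$, we have
\begin{equation}\label{eq:symmetry}
G_{\iota(z)}=G_z ,
\end{equation}
and the constructible set $B$ is $\iota$-invariant. Shrinking $\sK$ replaces each
component of $Z$ by a dense open subset, so the following makes sense.

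\begin{definition}\label{def:product}
A component $Z'$ of $Z$ is of product type if $Z'\cap B$ becomes empty after
shrinking $\sK$. The union of the remaining components is denoted by $Z^\sharp$.
\end{definition}

Note that $\iota(Z^\sharp)=Z^\sharp$. We shrink $\sK$ once and for all so that
$B\subset Z^\sharp$. On a component of product type, $T_1\oplus T_2$ is then an
integrable subbundle of rank two.

We have $T_1\neq T_2$ at the general point of every component of $Z$. Otherwise
$q_2$ would be constant on a component of a fibre of $q_1$, so some product
$l\times l'$ would contain infinitely many points of $Z$. This is impossible,
since $e|_l$ is birational onto its image and $e(l)\neq e(l')$ for $l\neq l'$.
Thus we can fix a dense Zariski open subset $X^\circ\subset X$ over which $e$ is a
finite covering and the $d$ lines $\tau(u)$, $u\in e^{-1}(x)$, are distinct. Put
$l^\circ=l\cap e^{-1}(X^\circ)$.

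\subsection{Monodromy along a general member}

\begin{proposition}\label{prop:product}
Let $l$ be general, and let $\Gamma$ be a component of $p_1^{-1}(l)$ that lies in
a component of product type. Then $p_1\colon\Gamma\to l$ has degree one.
\end{proposition}

\begin{proof}
Take the germ of a leaf of $T_1\oplus T_2$ at a point of $\Gamma$. The map $q_1$
has rank one on it, so its image is a small holomorphic disc $\Delta\subset\sK$,
with a coordinate $t$ centred at $q(l)$. Let $S$ be the connected component of the
smooth surface $q_1^{-1}(\Delta)$ that contains $\Gamma$. The equality
$T_S=(T_1\oplus T_2)|_S$ holds on a non-empty open subset, hence on all of $S$.

Let $\xi$ be the section of $T_2|_S$ with $dq_1(\xi)=\partial_t$. The map $q_2$ is
constant on the trajectories of $\xi$. Since $(q_1,q_2)$ is proper, a trajectory
above a compact path in $\Delta$ stays in a compact subset of $S$. So all paths
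lift, and the flow of $\xi$ gives a biholomorphism $S\simeq\Gamma\times\Delta$
under which $\xi=\partial_t$. In a trivialisation
$q^{-1}(\Delta)\simeq\PP^1\times\Delta$ we can write
\[
p_1(c,t)=(f_t(c),t).
\]
Each $f_t\colon\Gamma\to\PP^1$ is unramified and takes every value at most $d$
times. By Picard's theorem it extends to a morphism of degree at most $d$ on the
smooth completion $\bar\Gamma$, ramified only in the finite set
$\bar\Gamma\setminus\Gamma$.

Choose three points of $\Gamma$ with distinct images under $f_0$. After shrinking
$\Delta$ and changing the trivialisation, every $f_t$ sends them to $0,1,\infty$.
By Lemma \ref{lem:wronski} there are now only finitely many possibilities for
$f_t$, so $f_t=f_0$ by continuity. Hence $dp_1(\xi)=\partial_t$. For
$(u,u')\in\Gamma$, the line $\tau(u')$ is therefore spanned by the value of
$\partial_t$ at $u$, and depends only on $u$. If $u\in l^\circ$, this line
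determines $u'$.
\end{proof}

\begin{remark}
For smooth curves, integrability at a general point suffices
\cite[Prop.6.6]{Hwa17}. For singular curves it does not. On a double plane
branched along a general quartic, the preimages of the tangent lines are nodal
rational curves with trivial normal bundle. Integrability is automatic on a
surface, yet two branches of the web are exchanged wherever a general member
crosses the preimage of a flex line. This is why $B$ includes the locus $T_1=T_2$,
and why we do not rely on the version for singular curves stated in
\cite[Prop.3.10]{HL23}.
\end{remark}

For $x\in X^\circ$ we make $e^{-1}(x)$ into a graph by joining $u$ and $u'$
whenever $(u,u')\in Z^\sharp$.

\begin{corollary}\label{cor:connected}
The graph $e^{-1}(x)$ is connected.
\end{corollary}

\begin{proof}
The graph is locally constant on $X^\circ$, so we may take $x=e(u)$ with $l$
general and $u\in l^\circ$. The group $\pi_1(X^\circ,x)$ acts on it by
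automorphisms, and transitively on the vertices because $\sU$ is irreducible. Let
$H$ be the image of $\pi_1(l^\circ,u)$ in this group. It fixes $u$, and by
Proposition \ref{prop:product} it fixes every vertex that is not joined to $u$. So
$H$ acts trivially on the set of connected components of the graph.

As $X$ is simply connected, $\pi_1(X^\circ,x)$ is normally generated by small
loops around the prime divisors $D\subset X\setminus X^\circ$. Each $D$ is ample,
so $l$ meets $e^{-1}(D)$. As $e$ is \'etale and $l$ is general, it does so
transversally (by generic smoothness) and over smooth points of
$X\setminus X^\circ$. Thus $H$ contains a conjugate of each of these loops. It
follows that all of $\pi_1(X^\circ,x)$ acts trivially on the set of connected
components. By transitivity there is only one.
\end{proof}

\section{Big tangent bundle}

In this section we assume in addition that $T_X$ is big.

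\subsection{Tangent directions along a general member}\label{sub:degree}

For $x\in X^\circ$, the product of the $d$ lines $\tau(u)$, $u\in e^{-1}(x)$, is a
line in $S^dT_{X,x}$. These lines define a saturated subsheaf $L\subset S^dT_X$ of
rank one. It is reflexive, hence invertible, and the inclusion is a section
\[
s\in H^0(X,S^dT_X\otimes L^{-1})
\]
whose zero locus has codimension at least two. (It is the equation of the total
dual VMRT of \cite{HLS22}.)

\begin{lemma}\label{lem:positive}
We have $L\cdot l>0$.
\end{lemma}

\begin{proof}
Let $D$ be an effective ample divisor on $X$. By Kodaira's lemma
\cite[Prop.2.2.6]{Laz04} there is a non-zero section $\sigma$ of $S^mT_X(-D)$ for
some $m>0$. Write $\sigma=s^\mu\sigma'$ with $\mu\geq0$ maximal, so that
\[
0\neq\sigma'\in H^0(X,S^kT_X\otimes L^{\otimes\mu}(-D)),\qquad k=m-\mu d .
\]
Suppose that $L\cdot l\leq0$. Then $L^{\otimes\mu}(-D)$ has negative degree on
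every $l$, so the projection $S^ke^*T_X|_l\to S^kW_l\otimes\sO_l$ given by
\eqref{eq:normal} kills $\sigma'$. For $x\in X^\circ$ this says that $\sigma'(x)$,
an element of the polynomial ring $S^\bullet T_{X,x}$, is divisible by a generator
of each $\tau(u)$, and hence by $s(x)$. Outside the zero locus of $s$,
multiplication by $s$ is an injection of vector bundles. So $\sigma'/s$ is regular
there, and it extends to $X$ by Hartogs' theorem. This contradicts the maximality
of $\mu$.
\end{proof}

Let $l$ be general, and let $\Gamma$ be a component of $p_1^{-1}(l)$, with smooth
completion $\bar\Gamma\to l$. The bundle $T_2|_\Gamma$ extends to a line subbundle
$M_\Gamma$ of the pull-back of $T_X$ to $\bar\Gamma$, and \eqref{eq:normal} gives
a non-zero map
\[
\varphi_\Gamma\colon M_\Gamma\to W_l\otimes\sO_{\bar\Gamma}.
\]
Let $\Pi_\Gamma\subset W_l$ be the span of its values, and put
$\delta_\Gamma=-\deg M_\Gamma$. Dualising, we obtain an injection
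$\Pi_\Gamma^*\hookrightarrow H^0(\bar\Gamma,M_\Gamma^{-1})$. Consequently
$\delta_\Gamma\geq0$, and
\begin{enumerate}
\item[(a)] if $\delta_\Gamma=0$, then $\dim\Pi_\Gamma=1$ and $\varphi_\Gamma$
vanishes nowhere;
\item[(b)] if $\delta_\Gamma=1$, then $\dim\Pi_\Gamma\leq2$, and equality implies
$\bar\Gamma\simeq\PP^1$.
\end{enumerate}

\begin{lemma}\label{lem:degree}
For general $l$ we have $L\cdot l=2-\sum_\Gamma\delta_\Gamma$, the sum being taken
over the components of $p_1^{-1}(l)$. In particular
$\sum_\Gamma\delta_\Gamma\leq1$.
\end{lemma}

\begin{proof}
Let $C\to l$ be a Galois cover, of degree $N$, by a smooth projective curve that
dominates every $\bar\Gamma$. There are $\deg(\bar\Gamma/l)$ morphisms
$C\to\bar\Gamma$ over $l$, each of degree $N/\deg(\bar\Gamma/l)$. Pulling back
$T_l$, and the $M_\Gamma$ by all these morphisms, we get $d$ line subbundles of
the pull-back of $T_X$ to $C$. Their degrees add up to
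$N(2-\sum\delta_\Gamma)$. Their product is a line subbundle of the pull-back of
$S^dT_X$. So is the pull-back of $L$, because $l$ avoids the zeros of $s$. The two
agree over $l^\circ$, so they are equal. The inequality follows from Lemma
\ref{lem:positive}.
\end{proof}

\subsection{Lie brackets}

The next lemma is the precise form of \eqref{eq:idea}.

\begin{lemma}\label{lem:bracket}
For every $z\in\Gamma$ we have $G_z\subset(dq_1)_z^{-1}(\Pi_\Gamma)$. If
$\dim\Pi_\Gamma\leq2$, equality holds for general $z\in\Gamma$.
\end{lemma}

\begin{proof}
Choose local coordinates $(t,y)$ on $Z$ with $q_1(t,y)=y$, and write
$v_1=\partial_t$ and $v_2=a\,\partial_t+\sum w_k\,\partial_{y_k}$. Then
\[
dq_1(v_2)=w,\qquad dq_1([v_1,v_2])=\partial_tw ,
\]
so $G_z$ is the preimage of $\langle w,\partial_tw\rangle$. Along $\Gamma$ the
function $w$ represents $\varphi_\Gamma$, so its values span $\Pi_\Gamma$. This
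gives the inclusion, and also the equality if $\Pi_\Gamma$ is a line. If
$\Pi_\Gamma$ is a plane, the direction of $w$ is not constant, so
$w\wedge\partial_tw\neq0$ at a general point.
\end{proof}

\begin{proposition}\label{prop:sharp}
Suppose that $Z^\sharp\neq\emptyset$. For general $l$, the curve
$\Gamma_l=Z^\sharp\cap p_1^{-1}(l)$ is irreducible and $\delta_{\Gamma_l}=1$. In
particular $Z^\sharp$ is irreducible and $L\cdot l=1$.
\end{proposition}

\begin{proof}
Let $Z'$ be a component of $Z^\sharp$. The set $q_1(Z'\cap B)$ is dense in $\sK$,
for otherwise deleting its closure would show that $Z'$ is of product type. Over a
dense open subset of $\sK$, factor $q_1|_{Z'}$ into a map with connected fibres
onto an irreducible variety $\sK'$ and a finite map $\sK'\to\sK$. The image of
$Z'\cap B$ in $\sK'$ is constructible and dense, so it contains the whole fibre
over a general point of $\sK$. In other words, $B$ meets every component $\Gamma$
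of $\Gamma_l$.

On the other hand, if $\delta_\Gamma=0$, then (a) and Lemma \ref{lem:bracket} show
that $T_1\neq T_2$ and $\dim G=2$ all along $\Gamma$, so $\Gamma\cap B=\emptyset$.
Thus $\delta_\Gamma\geq1$ for every component of $\Gamma_l$, and we conclude by
Lemma \ref{lem:degree}.
\end{proof}

\begin{theorem}\label{thm:three}
We have $n=3$, $A\cdot l=1$ and $Z^\sharp\neq\emptyset$. For general $l$, the
curve $\Gamma_l$ is rational and $\Pi_{\Gamma_l}=W_l$.
\end{theorem}

\begin{proof}
We first construct a saturated subsheaf $\sF\subset T_X$ of rank $r\leq3$ such
that $e^*(T_X/\sF)|_l$ is trivial for general $l$. If $Z^\sharp=\emptyset$, then
$d=1$ by Corollary \ref{cor:connected}, and we take $\sF=L$, of rank $r=1$.

Suppose that $Z^\sharp\neq\emptyset$. For general $l$ and $u\in l$ put
\[
F_u=(dq)_u^{-1}(\Pi_{\Gamma_l})\subset T_{X,e(u)}.
\]
By Proposition \ref{prop:sharp} and (b) we have $\dim\Pi_{\Gamma_l}\leq2$. So
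Lemma \ref{lem:bracket} gives $G_z=F_u$ for general $z=(u,u')\in Z^\sharp$. The
point $\iota(z)=(u',u)$ is also general in $Z^\sharp$, and \eqref{eq:symmetry}
yields
\[
F_u=G_z=G_{\iota(z)}=F_{u'} .
\]
For general $x\in X$, the space $F_u$ is thus constant along the edges of the
graph $e^{-1}(x)$. By Corollary \ref{cor:connected} it depends only on $x$. Hence
$G|_{Z^\sharp}$ descends to a subbundle of $T_X$ on a dense open subset of $X$,
which extends to a saturated subsheaf $\sF$ of rank $r=1+\dim\Pi_{\Gamma_l}\leq3$.
Outside a subset of codimension two, and so along a general $l$, the sheaf $\sF$
is a subbundle. Therefore $e^*\sF|_l=(dq)^{-1}(\Pi_{\Gamma_l}\otimes\sO_l)$, and
the quotient is the trivial bundle $(W_l/\Pi_{\Gamma_l})\otimes\sO_l$.

In both cases $\det(T_X/\sF)\cdot l=0$, so $\det(T_X/\sF)\simeq\sO_X$. The natural
map $\bigwedge^{n-r}T_X\to\det(T_X/\sF)$ is then a non-zero holomorphic
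$(n-r)$-form, and (F1) gives $n=r\leq3$. The only Fano surface of Picard number
one is $\PP^2$, which has no curve of anticanonical degree two. So $n=r=3$. This
means that $Z^\sharp\neq\emptyset$ and that $\Pi_{\Gamma_l}=W_l$ is a plane. Now
$\Gamma_l$ is rational by (b), and $L\cdot l=1$ forces $A\cdot l=1$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lines of $\Gr(2,5)$ through a given point are parametrised by a Segre
threefold $\PP^1\times\PP^2$, which meets any three hyperplanes. So $V_5$ is
covered by lines. A line through a general point is free \cite[II.3.11]{Kol96} and
has anticanonical degree two, hence its normal bundle is trivial.

Conversely, assume that $X$ contains a rational curve with trivial normal bundle.
By Theorem \ref{thm:three}, $X$ is a threefold with $-K_X=2A$. In view of (F2) it
suffices to prove that $b_3(X)=0$.

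Since $A\cdot l=1$, the component of $\Rat^n(X)$ containing $\sK$ is projective
\cite[II.2.14]{Kol96}. Resolving its singularities and pulling back the universal
family, we obtain a smooth projective surface $\bar\sK\supset\sK$, a
$\PP^1$-bundle $\bar\sU\to\bar\sK$ and a surjective morphism $\bar\sU\to X$. Thus
\[
H^3(X,\Q)\hookrightarrow H^3(\bar\sU,\Q)\simeq
H^3(\bar\sK,\Q)\oplus H^1(\bar\sK,\Q).
\]
By Poincar\'e duality and the Hodge decomposition, the right-hand side vanishes if
every holomorphic one-form $\omega$ on $\bar\sK$ is zero.

For general $l$, the map $q_2|_{\Gamma_l}$ extends to a morphism
$\PP^1\to\bar\sK$, so $q_2^*\omega$ restricts to zero on $\Gamma_l$. In other
words, $q_2^*\omega$ annihilates $T_1$ on $Z^\sharp$. Applying $\iota$, we see
that $q_1^*\omega$ annihilates $T_2$ on $Z^\sharp$. So at the point $q(l)$ the
form $\omega$ vanishes on $\Pi_{\Gamma_l}$, which is the whole tangent space
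$W_l$. Hence $\omega=0$, so $b_3(X)=0$ and $X\simeq V_5$.
\end{proof}

\end{document}
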